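# Strong violation of hyperbolicity in a diffusive medium with a local Smale–Williams attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuptsov and Kuznetsov found numerically that a medium of diffusively coupled hyperbolic oscillators loses hyperbolicity as its length $L$ grows, through intersections of expanding and contracting tangent subspaces of dimension one and two. They asked whether this dimension stays bounded (weak violation) or is comparable with the number of degrees of freedom (strong violation). We prove that the violation is strong for an open set of parameters of their equations. For every large $L$, every attractor containing the homogeneous solenoid carries a trajectory along which the two subspaces have complementary dimensions and yet intersect in dimension at least $cL$. We also find the exact length at which uniform hyperbolicity is lost. At that length the homogeneous regime still has only one positive Lyapunov exponent.

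## Introduction

On a uniformly hyperbolic attractor every small perturbation is a unique sum of an expanding and a contracting part. Kuznetsov [1] realized such an attractor, of Smale–Williams type, with two alternately excited oscillators, and Wilczak [2] gave a computer-assisted proof of its hyperbolicity. The corresponding amplitude equations were tested numerically in Ref. [3].

Kuptsov and Kuznetsov [4] added diffusion to these amplitude equations and computed the principal angles between the expanding and contracting subspaces. One angle vanished once the third Lyapunov exponent was positive, and two vanished at larger lengths. They conjectured that hyperbolicity is lost exactly where the third exponent changes sign, and left open whether the violation is strong or weak as $L\to\infty$. Later work on related chains [5] and on angles in extended systems [6] is also numerical.

The two subspaces can intersect for two reasons. A trajectory may join orbits with different numbers of unstable directions, so that a count of dimensions forces an intersection. This is unstable dimension variability, which is well known for synchronous chaos [5,7,8]. Alternatively, the dimensions may be complementary and the subspaces tangent. The test of Ref. [4] looks for this second mechanism. Tangencies of large dimension have been constructed for specially designed diffeomorphisms [9], and Wormell [10] exhibited a homoclinic tangency in a mean-field limit system. Space-time chaos has been proved for other parabolic equations [11], but we know of no earlier proof of tangencies whose dimension grows in proportion to the length of a medium.

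Here both mechanisms are proved to act extensively in the equations of Ref. [4]. Section I states the theorem and an asymptotic formula for the period map. Section II treats homogeneous oscillations. Section III constructs an inhomogeneous homoclinic trajectory. In Sec. IV the translation mode turns this trajectory into tangencies of extensive dimension. Section V discusses the scope of the result, and the Appendix proves the asymptotic formula.

## I. The model and asymptotic method

The medium is
$$
\begin{aligned}
\partial_t a&=A\cos(2\pi t/T)\,a-|a|^2a-i\epsilon b+\partial_x^2a,\\
\partial_t b&=-A\cos(2\pi t/T)\,b-|b|^2b-i\epsilon a^2+\partial_x^2b,
\end{aligned}\tag{1}
$$
on $0\le x\le L$, with no-flux boundary conditions. The cubic terms and the maximum principle keep solutions bounded. The map $F$ over one period is smooth and compact on $C([0,L],\mathbb C^2)$.

Along a bounded complete trajectory, let $E^u$ consist of the perturbations that extend to the past and decay exponentially as $t\to-\infty$. Let $E^s$ consist of those that decay exponentially as $t\to+\infty$. The first $n$ principal angles vanish exactly when $\dim(E^u\cap E^s)\ge n$.

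An *attractor* means a compact, invariant, Lyapunov stable set; the global attractor is an example. An attractor contains every trajectory that tends to it in the past.

**Theorem.** *For every sufficiently large $M$ and every $\eta>0$ there is a nonempty open set of positive parameters $(A,T,\epsilon)$ with the following properties.*

*(a) The homogeneous equations have a uniformly hyperbolic Smale–Williams attractor $\Sigma$. The infimum $\lambda_-$ and the supremum $\lambda_+$ of the positive exponents of its periodic orbits satisfy*
$$|T\lambda_--\ln(1+2/M)|<\eta,\qquad |T\lambda_+-\ln M|<\eta .$$

*(b) For $L<L_h=\pi/\sqrt{\lambda_+}$, the set $\Sigma$ is a hyperbolic attractor of the medium. For every $L\ge L_h$, no invariant set containing $\Sigma$ is uniformly hyperbolic, and $\Sigma$ contains a trajectory with*
$$\dim(E^u\cap E^s)\ge \frac L\pi\left(\sqrt{\lambda_+}-\sqrt{\lambda_-}\right)-1 .$$

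*(c) There are $c>0$ and $L_*$ such that, for every $L\ge L_*$, every attractor containing $\Sigma$ contains a trajectory with*
$$\dim E^u=\operatorname{codim}E^s,\qquad \dim(E^u\cap E^s)\ge cL .$$
*This trajectory connects periodic orbits and belongs to a transitive invariant set.*

Call a trajectory *transverse* if its variational equation has an exponential dichotomy on the whole time axis. We use three standard results for $C^1$ maps of Banach spaces, which need not be invertible [12].

- Dichotomies survive uniformly small perturbations, with nearby projections.
- Hyperbolic sets, regarded as sets of complete trajectories, survive $C^1$-small perturbations.
- A finite union of hyperbolic periodic orbits and transverse connecting orbits is a hyperbolic set. Each sufficiently accurate pseudo-orbit in it is shadowed by a unique nearby trajectory, which is transverse.

Put $\omega=2\pi/T$, $a=-\sqrt\omega\,\alpha$ and $b=-i\epsilon v$. Take $\omega(t-T/4)$ and $\sqrt\omega\,x$ as the new time and coordinate. Then
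$$
\begin{aligned}
\alpha_t&=\alpha_{xx}-\Omega\sin t\;\alpha-|\alpha|^2\alpha+\gamma v,\\
v_t&=v_{xx}+\Omega\sin t\;v-\delta|v|^2v+\alpha^2,
\end{aligned}\tag{2}
$$
with $\Omega=A/\omega$, $\gamma=\epsilon^2\omega^{-3/2}$ and $\delta=\epsilon^2/\omega$. Every positive triple $(\Omega,\gamma,\delta)$ occurs, with $\omega=(\delta/\gamma)^2$. The theorem is unaffected by this rescaling, so from now on $T=2\pi$.

Let $\nu=M/2>1$ and $E(t)=e^{\Omega(1-\cos t)}$. For a large number $S$ set
$$
\beta=\frac{\ln\nu}{2\sqrt S},\qquad R=\frac{S^2e^{-S^2/2}}{\beta},\qquad
\gamma=\beta\,\Omega^{3/4},\qquad \frac1\delta=2R^2\!\int_0^{2\pi}\!E^2dt .\tag{3}
$$
We let first $\Omega$ and then $S$ tend to infinity. In the original variables, $T$ and $AT$ are large and $\epsilon$ is small.

At the section $t=-\pi/2$ use the coordinates $U=v/(RE)$ and $\zeta=\alpha/(\gamma RE)^{1/3}$. Write $H_t$ for the Neumann heat semigroup, $\mathcal N(w)=w/|w|$, $\Psi(w)=|w|^{-2/3}w$, and
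$$
B(e^{i\varphi})=\sigma(y),\qquad y=\nu\tan\frac\varphi2,\qquad \sigma(y)=\Big(\frac{1+iy}{1-iy}\Big)^2 .
$$
The limiting period map is $(U,\zeta)\mapsto(U',\Psi(U'))$, where
$$
u=\mathcal NH_{\pi/2}U,\qquad U'=H_{\pi/2}\,\mathcal NH_\pi B(u).\tag{4}
$$
The map $B$ describes the doubling of the phase, distorted by the feedback of $v$ on $\alpha$. Afterwards $v$ grows linearly for half a period, saturates, and decays linearly.

Call a smooth $U$ *admissible* if none of the following functions has a zero: $H_tU$ and $H_t\mathcal NH_\pi B(u)$ for $0\le t\le\pi/2$, and $H_tB(u)$ for $\pi/2\le t\le\pi$. Zeros of $H_tB(u)$ at earlier times, that is, phase slips, are allowed.

**Proposition 1.** *Fix $\nu$, $L$ and an admissible $U_*$. On a fixed neighborhood of $(U_*,\Psi(U_*))$, the map $F$ converges to (4) in $C^1$ as first $\Omega\to\infty$ and then $S\to\infty$.*

The proof is in the Appendix. In terms of $u$ the limiting dynamics is
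$$G(u)=\mathcal NH_\pi\,\mathcal NH_\pi B(u).\tag{5}$$
The maps (4) and (5) are compositions of the same two maps in opposite orders. Their complete trajectories and dichotomies therefore correspond.

## II. Linear stability analysis

On homogeneous states $G=B$, which reads $y\mapsto My/(1-y^2)$. In the variable $1/y$ this is a generalized Boole transformation [13].

Put $c_M=M(M+1)/(M+4)$. In the smooth metric $|dy|/(y^2+c_M)$ on the circle, the derivative of $B$ is
$$
\frac{M(1+y^2)(y^2+c_M)}{M^2y^2+c_M(1-y^2)^2}
=1+\frac2M+\frac{M-2}{M+4}\,\frac{(y^2-M-1)^2}{M^2y^2+c_M(1-y^2)^2}.
$$
Hence $B$ is an expanding map of degree two. Its smallest exponent per period is $\ln(1+2/M)$, attained on the cycle $y^2=M+1$. In the angular metric $|B'|\le M$, with equality at the fixed point $u=1$, so the largest exponent is $\ln M$.

The homogeneous restriction of (4) has rank one and maps a neighborhood of the circle onto the circle. By Proposition 1 and persistence, the homogeneous equations have a hyperbolic attractor $\Sigma$ conjugate to the inverse limit of $B$. This is a Smale–Williams solenoid. Its unstable multipliers are close to those of $B$, and its three stable exponents tend to $-\infty$ in our limit. This proves (a). Denote by $P$ the fixed point near $u=1$.

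We need three standard properties of a mixing hyperbolic attractor with one unstable direction [14]. The exponents of its periodic orbits are dense in $[\lambda_-,\lambda_+]$. Growth rates over long times lie uniformly near this interval. Any two periodic orbits are joined by a heteroclinic trajectory.

Along a homogeneous solution, a perturbation proportional to $\cos k_nx$, where $k_n=n\pi/L$, evolves as a homogeneous perturbation multiplied by $e^{-k_n^2t}$ [4]. If $L<L_h$, all modes with $n\ge1$ contract uniformly, so $\Sigma$ is hyperbolic and attracting.

For large $M$ we have $\lambda_+>4\lambda_-$. The intervals $[n\pi/\sqrt{\lambda_+},\,n\pi/\sqrt{\lambda_-}]$, $n\ge1$, then cover $[L_h,\infty)$. Thus for each $L\ge L_h$ some $k_n^2$ lies in $[\lambda_-,\lambda_+]$. Periodic orbits in $\Sigma$ then have exponents arbitrarily near zero, which excludes uniform hyperbolicity.

Finally, take a trajectory from a periodic orbit with exponent near $\lambda_+$ to one with exponent near $\lambda_-$. Each mode with $\lambda_-<k_n^2<\lambda_+$ supplies a perturbation that decays in both time directions. Counting these modes proves (b).

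These intersections are due to unstable dimension variability. Part (c) requires inhomogeneous solutions.

## III. Spatiotemporal dynamics

Consider a *cell*, that is, a medium of length $\ell=\pi/K$, with coordinate $\theta=Kx\in[0,\pi]$. Choose $\ell$ so that
$$h:=e^{-2\pi K^2}=M^{-3/4}.$$
Then $H_\pi$ multiplies $\cos j\theta$ by $h^{j^2/2}$. The nonzero multipliers of $G$ at $u=1$ are $Mh^{j^2}$, and only $j=0,1$ are unstable. Put $\mu=Mh=M^{1/4}$.

**Proposition 2.** *For large $M$, and then large $S$ and $\Omega$, the cell has a transverse, spatially inhomogeneous trajectory $\Gamma$ homoclinic to $P$.*

*Proof.* We first work with $G$ in the coordinate $y$. The odd functions, $y(\pi-\theta)=-y(\theta)$, form an invariant subspace. For these functions $\operatorname{Re}\sigma(y)$ has only even harmonics and $\operatorname{Im}\sigma(y)$ only odd ones. With brackets denoting the mean over $\theta$, let
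$$\sigma_0=\langle\sigma(y)\rangle,\qquad \sigma_1=2\langle\cos\theta\,\operatorname{Im}\sigma(y)\rangle .$$

Suppose that $y$ is bounded and $\sigma_0$ is bounded away from zero. Then
$$H_\pi\sigma(y)=\sigma_0+ih^{1/2}\sigma_1\cos\theta+O(h^2).$$
After normalization, the imaginary part is $h^{1/2}(\sigma_1/|\sigma_0|)\cos\theta+O(h^{3/2})$. It has zero mean, so the second heat step gains another factor $h^{1/2}$. Hence
$$
G(u)=\operatorname{sign}(\sigma_0)\,e^{i\varphi'},\qquad
\varphi'=h\Big[\frac{\sigma_1}{\sigma_0}\cos\theta+O(h)\Big],\tag{6}
$$
and this estimate holds in $C^1$ with respect to $y$.

On a small fixed ball about $y=0$ we have $\sigma_1/\sigma_0=4y_1+O(\|y\|^3)$, where $y_1$ is the coefficient of $\cos\theta$. There $G$ expands $y_1$ by about $\mu\gg1$, while the remaining component has Lipschitz constant $O(\mu h)\ll1$. The graph transform gives two facts.

- The local stable manifold is a $C^1$ graph over $\{y_1=0\}$ with slope at most one.
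- The image of the local unstable manifold contains a curve $y=Q\cos\theta+O(h)$, $|Q|\le2$, with the error measured in $C^1$ in $Q$.

For $y=Q\cos\theta$ put $\rho=\sqrt{1+Q^2}$. Write $\sigma=4(1-iy)^{-2}-4(1-iy)^{-1}+1$ and differentiate the identity $\langle(\tau-iy)^{-1}\rangle=(\tau^2+Q^2)^{-1/2}$ at $\tau=1$. This gives
$$
\sigma_0=1-\frac4\rho+\frac4{\rho^3},\qquad
\sigma_1=\frac{8Q(1+\rho-\rho^2)}{\rho^3(1+\rho)},\qquad
\langle\operatorname{Im}\sigma'\rangle=\frac{4(3-2\rho^2)}{\rho^5}.\tag{7}
$$
At $\rho=(1+\sqrt5)/2$, that is, at $Q_0=\sqrt\rho<2$, the coefficient $\sigma_1$ has a simple zero. At the same point
$$\sigma_0=-\sqrt5/\rho^3,\qquad \langle\operatorname{Im}\sigma'\rangle=-4\sqrt5/\rho^5\ne0 .$$

For $Q$ near $Q_0$ the next state is therefore $-e^{i\varphi'}$, with coordinate $y'=-\nu\cot(\varphi'/2)$. Since $\sigma(-1/y)=\sigma(y)$, it has the same image as the small state
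$$
y^*=-\frac1{y'}=\frac h{2\nu}\Big[\frac{\sigma_1}{\sigma_0}\cos\theta+O(h)\Big].
$$
The condition that $y^*$ lie on the stable manifold reads $\sigma_1/\sigma_0+O(h)=0$, in $C^1$ in $Q$. It has a simple root near $Q_0$. We obtain a homoclinic trajectory that is transverse within the odd subspace.

It remains to treat even perturbations, $\tilde y(\pi-\theta)=\tilde y(\theta)$. The same expansion gives
$$\tilde\varphi'=\langle\operatorname{Im}\sigma'(y)\,\tilde y\rangle/\sigma_0+O(h^{1/2})\|\tilde y\|.$$
At each step, with $y'$ replaced by $y^*$, the number $\langle\operatorname{Im}\sigma'\rangle/\sigma_0$ is bounded away from zero. This follows from (7) at $Q_0$, and it is close to $4$ in the small ball. Nearly constant perturbations thus remain nearly constant and nonzero, and they grow by about $M$ per step near the fixed point. The only unstable even direction consequently does not fall into the stable space. The trajectory is transverse in the whole cell.

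Every function in the definition of admissibility is close to a nonzero constant along this trajectory. Proposition 1 applies on a neighborhood of its compact closure, and the trajectory persists for $F$. ∎

Fix such $M$, $S$ and $\Omega$, with the stable exponents of $\Sigma$ below $-4K^2$. All the properties obtained so far persist on an open set of parameters, and for $\ell$ in a small open interval $\mathcal I$.

## IV. Lyapunov analysis

### A. Bloch decomposition

By reflection, a solution on the cell extends to an even $2\pi$-periodic function of $\theta$. It then solves the equations on every length $L=m\ell$ with integer $m$.

The Jacobian of the local terms along this solution is $\sum_jX_j(t)e^{ij\theta}$, with real $4\times4$ matrices $X_j=X_{-j}$. Perturbations $\sum_jc_j\cos(k+j)\theta$ obey
$$
\dot c_j=-K^2(k+j)^2c_j+\sum_lX_{j-l}(t)\,c_l .\tag{8}
$$
We call this equation on square-summable sequences $c_j\in\mathbb R^4$ the *fiber* $k$. Its time-advance operators are real, compact and analytic in $k$.

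For $L=m\ell$, the tangent space is the orthogonal sum of the fibers $k=n/m$ with $0<n<m/2$, together with subspaces of the fibers $k=0$ and $k=1/2$. At $k=0$, Eq. (8) splits into sequences even and odd in $j$. The even ones describe the cell itself. The odd ones, read as sine series, include the $\theta$-derivative of the solution, which is the translation mode. The use of Bloch spectra near this mode is familiar from the theory of periodic waves [15].

For a periodic orbit $p\subset\Sigma$, write its positive exponent as $K^2\kappa(p)^2$. Mode $j$ expands exactly when $|k+j|<\kappa$. For $1<\kappa<3/2$, the number of unstable directions in the fiber is therefore
$$
3\quad(0\le k<\kappa-1),\qquad 2\quad(\kappa-1<k\le1/2).\tag{9}
$$
Since $\kappa(P)\approx\sqrt{4/3}>1.15$ and $\lambda_-$ is small, the values $\kappa(p)$ are dense in $(1.05,1.15)$. All these orbits, and $P$, have two unstable directions in the cell. By the formula of Sec. II for the individual modes, the homogeneous trajectories joining them to $P$, in both directions, are transverse in the cell.

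Choose $P_1\subset\Sigma$ with $\kappa=\kappa(P_1)\in(1.09,1.11)$. Shadow the chain consisting of a connection $P_1\to P$, the loop $\Gamma$, and a connection $P\to P_1$. This gives a transverse inhomogeneous trajectory $\Gamma_1$ homoclinic to $P_1$. By adjusting the waiting time near $P$, we make it homoclinic to a fixed point of a power $F_1$ of $F$. We choose the power so that the unstable multiplier is positive.

On each of the open intervals $(0,\kappa-1)$ and $(\kappa-1,1/2)$, the spaces $E^u$ and $E^s$ of $\Gamma_1$ in the fiber have complementary dimensions. They depend analytically on $k$. Hence they intersect either for all $k$ in the interval or only on a discrete subset. Call $\Gamma_1$ *regular* if the second alternative holds on both intervals.

### B. A periodic pattern with a missing unstable band

**Proposition 3.** *If $\Gamma_1$ is regular, the cell has a hyperbolic periodic orbit $q$, joined to $P_1$ in both directions by transverse trajectories, with the following properties. Let $d(k)$ be the number of its multipliers of modulus at least one in the fiber $k$.*

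1. *$d(k)\le3$ on $[0,1/2]$.*
2. *On a finite union of closed intervals of total length above $0.499$, the fiber is hyperbolic and $d(k)$ is given by (9).*
3. *$d(k)\le2$ on a nondegenerate closed interval $I\subset(0,0.05)$.*

*These properties persist under small changes of $\ell$.*

*Proof.* The reflection $\mathcal R:\theta\mapsto\pi-\theta$ commutes with the dynamics. On even periodic functions it is the shift by $\pi$, so in the fibers it acts as $J=\operatorname{diag}((-1)^j)$.

Fix $\varsigma\in\{0,1\}$ and a large $N$. Take the central $N$ points of $\Gamma_1$ and concatenate their images under the successive powers of $\mathcal R^\varsigma$. Shadowing and its uniqueness give an inhomogeneous point $q$ with
$$F_1^Nq=\mathcal R^\varsigma q .$$
The orbit of $q$ is hyperbolic, and shadowing also supplies the connections with $P_1$.

Let $\mathcal M_k$ be the solution operator of (8) over these $N$ steps, followed by $J^\varsigma$. Its square is the monodromy operator over $2N$ steps. Order its eigenvalues $\Lambda_1,\Lambda_2,\dots$ by decreasing modulus.

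*Step 1: at most three multipliers are large.* At $P_1$, in an adapted norm, the four largest growth rates correspond to $j=-2,-1,0,1$. Their sum is
$$K^2(4\kappa^2-6+4k-4k^2)\le K^2(4\kappa^2-5)<0 .$$
All but a bounded number of the $N$ steps take place near $P_1$. Four-dimensional volumes are therefore contracted, and
$$|\Lambda_1\Lambda_2\Lambda_3\Lambda_4|\le\|{\wedge^4}\mathcal M_k\|\le Ce^{-cN}.$$
For large $N$ it follows that, for every $k$,
$$|\Lambda_3|\ge\tfrac12\quad\Longrightarrow\quad|\Lambda_4|<\tfrac14 .\tag{10}$$
This proves property 1.

*Step 2: transverse fibers.* In a fiber where $\Gamma_1$ is transverse, its dichotomy passes to $q$ for large $N$, uniformly on compact sets of such fibers. Regularity then gives property 2.

In such a fiber, the unstable space of $q$ is close to that of $P_1$ at the beginning and at the end of the $N$ steps. Steps near $P_1$ preserve its orientation, because the unstable multipliers there are positive. The product of the unstable eigenvalues of $\mathcal M_k$ thus has the sign
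$$e\cdot\det\big(J^\varsigma|_{E^u(P_1)}\big).$$
Here $e=\pm1$ records how $\Gamma_1$ transports the orientation. It does not depend on $N$ or $\varsigma$.

Choose a transverse fiber $k_*\in(0,0.05)$. Its unstable modes are $j=0,\pm1$, on which $\det J=1$. Hence
$$\operatorname{sign}(\Lambda_1\Lambda_2\Lambda_3)=e_*\qquad(k=k_*),\tag{11}$$
with $e_*$ independent of $\varsigma$.

*Step 3: the translation mode.* The argument of Step 2 also applies to the even sector at $k=0$, because $\Gamma_1$ is transverse in the cell. Its unstable modes are $1$ and $\cos\theta$, on which $\det J=-1$. This sector has two unstable eigenvalues, whose product has sign $(-1)^\varsigma e_0$.

Differentiating $F_1^Nq=\mathcal R^\varsigma q$ in $\theta$ shows that $\partial_\theta q\neq0$ is an eigenvector in the odd sector. Its eigenvalue is $+1$ for *both* values of $\varsigma$. By (10), these three eigenvalues are the leading ones, so
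$$\operatorname{sign}(\Lambda_1\Lambda_2\Lambda_3)=(-1)^\varsigma e_0\qquad(k=0).\tag{12}$$

Choose $\varsigma$ so that (11) and (12) disagree. Suppose that $|\Lambda_3|\ge1/2$ throughout $[0,k_*]$. By (10), the three leading eigenvalues would stay separated from the rest. Their product would be real, continuous and nonzero, and could not change sign. Therefore $|\Lambda_3|<1/2$ at some interior point, and hence on an interval. This is property 3.

The spectra depend continuously on $\ell$, uniformly in $k$, so the three properties persist. ∎

### C. Dimension of the tangencies against the length

We now prove (c). There are two cases.

*Some choice of $\ell\in\mathcal I$, $P_1$ and $\Gamma_1$ is regular.* Every large $L$ equals $m\ell'$ with $\ell'$ so close to $\ell$ that Proposition 3 applies. Let $d$ be the total number of multipliers of $q$ of modulus at least one in the medium of length $L$. The integral of the function (9) over $[0,1/2]$ is $\kappa$. Properties 1 and 2 give
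$$|d-\kappa m|\le0.003\,m+O(1),$$
so $1.08\,m<d<1.12\,m$ for large $m$.

Choose a homogeneous periodic orbit $p$ with
$$(d-1)/m<\kappa(p)<d/m .$$
In the long medium it is hyperbolic and has exactly $d$ unstable directions. Shadowing the chain $p\to P\to P_1\to q$ in the cell gives a trajectory from $p$ to $q$. Extend it to the length $L$.

The linearized evolution is injective and has dense range, by backward uniqueness for the variational equation and its adjoint. Hence $\dim E^u$ is determined by $p$ and $\operatorname{codim}E^s$ by $q$, both in total and in each fiber. In total,
$$\dim E^u=d=\operatorname{codim}E^s .$$
In each fiber $k=n/m\in I$, however, $\dim E^u=3$ by (9), while $\operatorname{codim}E^s\le2$. Every such fiber contributes a direction to the intersection, so
$$\dim(E^u\cap E^s)\ge|I|\,m-1\ge cL .$$

*No choice is regular.* For large $L$, take $\ell=L/m\in\mathcal I$ and choose $P_1$ with $m\kappa(P_1)$ not an integer. Then $P_1$ is hyperbolic in the long medium, so $\dim E^u=\operatorname{codim}E^s$ along $\Gamma_1$. These spaces intersect in every fiber of an interval of length at least $0.09$. Hence $\dim(E^u\cap E^s)\ge0.09\,m-1$.

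In both cases the trajectory comes from $\Sigma$, so it lies in every attractor containing $\Sigma$. It is also part of a cycle of transverse connections in the cell. It therefore belongs to a horseshoe, which is transitive. This completes the proof of the theorem. ∎

## V. Summary and conclusion

For an open set of parameters, the medium of Ref. [4] violates hyperbolicity strongly. At every large length there is a trajectory on which a fixed positive fraction of all expanding directions lies in the contracting subspace. The dimensions of the two subspaces are complementary, so these are true tangencies. They arise because the past and the future of the trajectory distribute the same number of unstable directions differently among the Bloch fibers.

The threshold conjectured in Ref. [4] is not universal. By Pesin's entropy formula, the Sinai–Ruelle–Bowen measure on $\Sigma$ has exponent at most $(\ln2)/T$. It thus has a single positive exponent in the medium for all $L<\pi\sqrt{T/\ln2}$. Uniform hyperbolicity is lost already at $L_h\approx\pi\sqrt{T/\ln M}$, which is smaller by an arbitrarily large factor.

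The result has three limits. The parameter set is asymptotic and is not shown to contain the values simulated in Ref. [4], so those computations are not contradicted. The constants $c$ and $L_*$ are not explicit. Finally, we determine how large the intersections on the attractor can be, but not how often a typical trajectory approaches them. In particular, we do not prove that they lie in the support of a physical measure.

## Appendix: Convergence of the period map

Put
$$s=\sqrt\Omega\,t,\qquad D=\Omega^{-1/2},\qquad g=\sqrt\Omega\sin t,\qquad z=\Omega^{-1/4}\alpha,\qquad V=v/E .$$
Equations (2) become
$$
\begin{aligned}
z_s&=Dz_{xx}-gz-|z|^2z+\beta EV,\\
V_s&=DV_{xx}-\delta DE^2|V|^2V+z^2/E .
\end{aligned}\tag{A1}
$$
A tilde denotes the variation along an initial perturbation of sup norm at most one. We introduce an auxiliary number $s_0\ge2$. The symbol $o(1)$ denotes a quantity that is arbitrarily small when $s_0$, then $S$, then $\Omega$ are chosen large. For $|t|\le\pi/2$, the cubic term in the equation for $V$ and its variation are exponentially small in $\Omega$, and we omit them there.

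**Comparison estimate.** Write $V=R_0W$ with $R_0=1$ or $R$, and put $f=\beta R_0E$ and $z=f^{1/3}\zeta$. Then
$$
f^{-2/3}\big(\zeta_s-D\zeta_{xx}+\tfrac43g\zeta\big)=W-|\zeta|^2\zeta,\tag{A2}
$$
and the source term in the equation for $W$ is $\beta f^{-1/3}\zeta^2$. If $W$ is bounded and $|g|f^{-2/3}\le\eta\le1$, the maximum principle keeps $\zeta$ bounded.

Let $w$ be a function for which $|w|^2w-W$ and $f^{-2/3}(w_s-Dw_{xx})$ are $O(\eta)$. We have
$$\operatorname{Re}\big[(|\zeta|^2\zeta-|w|^2w)\overline{(\zeta-w)}\big]\ge\tfrac12(|\zeta|^2+|w|^2)\,|\zeta-w|^2 .$$
Hence $e=|\zeta-w|$ satisfies $f^{-2/3}(e_s-De_{xx})\le-e^3/4+C\eta$. It follows that $e$ never exceeds the larger of its initial maximum and $C\eta^{1/3}$, and that
$$
e\le C\eta^{1/3}+C\Big(\int f^{2/3}ds\Big)^{-1/2}.\tag{A3}
$$
The linearization of $|\zeta|^2\zeta$ is bounded below by $|\zeta|^2$. When $|\zeta|\ge c$ and $\eta$ is small, $|\tilde\zeta|$ therefore obeys a linear differential inequality with damping rate at least $c'f^{2/3}$.

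**Step 1: from $t=-\pi/2$ to $s=-S$.** Take $R_0=R$. By (3), $f(-S)\to S^2$ as $\Omega\to\infty$. On the whole interval,
$$|g|f^{-2/3}\le CS^{-1/3},\qquad \int\beta f^{-1/3}ds=o(1).$$
Hence $W=H_{t+\pi/2}U+o(1)$.

Comparison with $\Psi(H_{t+\pi/2}U_*)$ keeps $|\zeta|\ge c$, provided the initial neighborhood is small. The variations are then bounded, and $\tilde W=H_{t+\pi/2}\tilde U+o(1)$.

For $t\ge-\pi/4$ the functions $H_{t+\pi/2}U$ and $H_{t+\pi/2}\tilde U$ are uniformly smooth. Applying (A3) and its linear counterpart gives, at $s=-S$,
$$
W=H_{\pi/2}U+o(1),\qquad \zeta=\Psi(W)+o(1),\tag{A4}
$$
with the same relations for the variations.

The same inequalities apply to the difference between a solution and its translate in $x$, and to the difference of their variations. They show that the data at $s=-S$ are equicontinuous in $x$, up to errors that vanish as $\Omega\to\infty$.

**Step 2: $-S\le s\le s_0$.** On this fixed interval $D\to0$ and $g\to s$. By equicontinuity and Gronwall's inequality, (A1) and its variational equation converge uniformly to ordinary differential equations at each $x$.

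Let $W$ keep its value from (A4), and put $\xi=\tilde z/z$ and $\xi_0=\tilde W/W$. The limiting equations are
$$
\frac{z'}z=-s-|z|^2+w+\frac{\beta n}z,\qquad
\xi'=-2|z|^2\operatorname{Re}\xi+w(\xi_0-\xi)+\frac{\beta(\tilde n-n\xi)}z,\tag{A5}
$$
where
$$
w=\frac{S^2e^{(s^2-S^2)/2}\,W}{z},\qquad n=\int_{-S}^se^{(s^2-\tau^2)/2}z(\tau)^2d\tau .
$$

Consider first $[-S,-S+1]$. As long as $|\arg w|<1$, the real part of the first equation gives $c\sqrt S\le|z|\le CS^{2/3}$. Hence $|n|\le CS^{1/3}$ and $\beta|n/z|\le CS^{-2/3}$. The imaginary part gives
$$(\arg w)'=-|w|\sin\arg w+O(S^{-2/3}),$$
so $\arg w$ stays $o(1)$.

In the equation for $\xi$, the last term is $O(S^{-2/3})\sup|\xi|$, and $|\operatorname{Im}w|=o(1)\operatorname{Re}w$. Taking real and imaginary parts shows that $\xi$ stays bounded and that $\operatorname{Im}(\xi-\xi_0)=o(1)$. Thus the phase of $z$ and its variation agree with those of $W$ up to $o(1)$.

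For $-S+\tfrac12\le s\le0$ the coefficient $w$ is exponentially small in $S$. Introduce
$$r^2=\frac{e^{-s^2}}{2\int_{-\infty}^se^{-\tau^2}d\tau},\qquad n_0(s)=\int_{-\infty}^se^{(s^2-\tau^2)/2}r(\tau)^2d\tau .$$
The function $r$ solves $r'=-sr-r^3$. As $s\to-\infty$, we have $r^2\sim|s|$ and $n_0\to1$.

Both $|z|/r-1$ and $\operatorname{Re}\xi$ are damped at a rate comparable with $r^2$. They are $o(1)$ by $s=-S+\tfrac34$, and earlier times contribute negligibly to $n$ and $\tilde n$ once $s\ge-S+1$.

On $[-S+1,0]$ the last terms in (A5) are $O(\beta/r)$ and $O(\beta/r)\sup|\xi|$, and $\int\beta/r\,ds$ is bounded. Therefore $\xi$ remains bounded, while $|z|/r-1$ and $\operatorname{Re}\xi$ remain $o(1)$. The functions $\varphi=\arg z$ and $\psi=\operatorname{Im}\xi$ have derivatives $o(1)$.

The kernel defining $n_0$ has bounded mass and bounded first moment in $s-\tau$, so
$$n=n_0e^{2i\varphi}+o(1),\qquad \tilde n=2i\psi n+o(1).$$
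Substitution in (A5) gives
$$
\varphi'=\frac{\beta n_0}r\big(\sin\varphi+o(1)\big),\qquad
\psi'=\frac{\beta n_0}r\big(\psi\cos\varphi+o(1)\big).
$$
Since $\int_{-S+1}^0\beta n_0/r\,ds\to\ln\nu$, this stage multiplies $\tan(\varphi/2)$ by $\nu$, with convergence in $C^1$.

On $[0,s_0]$ we may let $\beta\to0$, and then the phase is constant. Consequently, in $C^1$,
$$
V(s_0)=c_0B(u)+o(1),\qquad c_0=\int_{-\infty}^{\infty}r^2e^{-\tau^2/2}d\tau>0,\tag{A6}
$$
and $z(s_0)$ and $\tilde z(s_0)$ are bounded.

**Step 3: from $s=s_0$ to $t=\pi/2$.** Here $g\ge2s/\pi$ and $E\ge e^{s^2/\pi}$. While $V$ is bounded, the maximum principle gives $|z|^3\le C(1+\beta E)$. The source $z^2/E$ is then $O(E^{-1/3})$ and has integral $o(1)$. Thus
$$V=c_0H_tB(u)+o(1).$$

The variation needs more care, because $V$ may have zeros. Let $\Lambda(s)$ be the lowest Neumann eigenvalue of $-D\partial_x^2+|z|^2+2g$. Clearly $\Lambda\ge s$. We claim that
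$$\Lambda(s)\ge s^4\qquad(s\ge\sqrt S).\tag{A7}$$

Choose $t_0>0$ so that $H_tB(u)$ stays away from zero for $t\le t_0$. Applying (A3) with $R_0=1$, starting from $s=\sqrt S/2$, gives $|z|^2\ge c(\beta E)^{2/3}\ge s^4$ in this range.

For $t\ge t_0/2$ the source is exponentially small in $\Omega$. Hence $V=V^1+O(e^{-c\Omega})$, where $V^1=H_{t-t_0/2}V(t_0/2)$. For $t\ge3t_0/4$ the function $V^1$ is analytic and bounded in a fixed strip around the real $x$ axis. Its sup norm on the real axis is bounded below, by admissibility.

By the three-circles inequality, each interval $\Delta$ of length comparable with $\Omega^{-2}$ contains a subinterval of length at least $\Omega^{-C}$ on which $|V^1|\ge\Omega^{-C}$. Apply (A3) with
$$w=V^1\big(|V^1|^2+\Omega^{-4C}\big)^{-1/3},\qquad \eta=\Omega^{-2C}.$$
For $t\ge t_0$ this gives $|z|^2\ge e^{c\Omega}$ on that subinterval. Poincaré's inequality then yields, for any function $\chi$,
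$$\int_\Delta|\chi|^2\le C\,\Omega^{-4}\int_\Delta|\chi_x|^2+e^{-c\Omega/2}\int_\Delta|z\chi|^2 .$$
Summing over a partition of $[0,L]$ gives $\Lambda\ge c\,\Omega^{7/2}$. This proves (A7), because $s^4\le C\Omega^2$.

Now put $\chi=\tilde z/E$ and use $L^2$ norms. The energy inequality for the first equation in (A1), multiplied by $s^2$, gives
$$
\big(s^2\|\chi\|^2\big)'+s^2\|z\chi\|^2\le\frac{\beta^2s^2}{\Lambda}\,\|\tilde V\|^2 .
$$
By (A7), $\beta^2\int s^2\Lambda^{-1}ds\le\beta^2(S+1)\le C$. The Cauchy–Schwarz inequality therefore yields
$$\int\|z\chi\|\,ds\le Cs_0^{-1/2}\big(1+\sup\|\tilde V\|\big).$$
Since $\tilde V_s=D\tilde V_{xx}+2z\chi$, the variation $\tilde V$ follows the heat flow up to $o(1)$ in $L^2$, and $\|\chi\|$ stays bounded.

**Step 4: $\pi/2\le t\le3\pi/2$.** Now $f\ge e^{c\Omega}$. By admissibility $V$ has no zeros, and the comparison estimate keeps $|\zeta|$ bounded below, with a constant that may depend on $S$.

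The variation $\chi$ is damped pointwise at a rate of order $f^{2/3}$. Thus the source terms in the equations for $V$ and $\tilde V$ have exponentially small effect. These pointwise inequalities bound the variations by convolutions with the heat kernel. The estimate $\|H_t\|_{L^2\to L^\infty}\le Ct^{-1/4}$ therefore converts the $L^2$ bounds of Step 3 into uniform bounds by $t=3\pi/4$.

By (3), the measure $\delta E^2dt$ tends to a point mass of weight $1/(2R^2)$ at $t=\pi$. Diffusion is negligible while this mass is traversed, and there $V$ follows $dV/d\tau=-|V|^2V$. In the limit $\Omega\to\infty$, the field $V$ thus follows the heat flow, except for the jump
$$V\mapsto V\big(1+|V|^2/R^2\big)^{-1/2}$$
at $t=\pi$. Its variation follows the derivative of this map.

As $S\to\infty$ we have $R\to0$. The jump divided by $R$ then tends to $\mathcal N$ in $C^1$ on functions bounded away from zero. Together with (A6) and Step 3, this gives the formula for $U'$ in (4), in $C^1$. A last application of the comparison estimate, as in Step 1, shows that the new value of $\zeta$ is $\Psi(U')+o(1)$ in $C^1$. ∎
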